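\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Isomorphic Ultrapowers of $\Lc_1$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Banach spaces have the same ultratype if they have linearly isomorphic ultrapowers. We settle the case $p=1$ of the Henson-Moore problem of counting the ultratypes of $\Lc_p$-spaces: there are exactly $2^{\aleph_0}$, already among subspaces of $\ell_1$. Moreover, having the same ultratype is a complete $K_\sigma$ equivalence relation, up to Borel bireducibility, on the $\Lc_1$-subspaces of $\ell_1$. These are therefore exactly as hard to classify by their ultrapowers as arbitrary separable Banach spaces. The proof computes, to within a factor of $19$, the least Banach-Mazur distance between ultrapowers of certain spaces of Johnson and Lindenstrauss.
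\end{abstract}

\maketitle

\section*{Introduction}

Passing to an ultrapower erases many of the distinctions between Banach spaces. The spaces $\ell_p$ and $L_p$, for instance, have linearly isomorphic ultrapowers. Following \cite{ACCGM}, we say that two spaces with this property have the same \emph{ultratype}. This is the isomorphic counterpart of elementary equivalence, and its study goes back to Henson \cite{Henson} and Stern \cite{Stern}.

The $\Lc_p$-spaces are a basic test case, since for fixed $p$ they all have the same local structure. The problem of classifying them by ultratype comes from the work of Henson and Moore \cite{HM} and of Heinrich and Henson \cite{HH}. For $1<p<\infty$, the decomposition method shows that the infinite-dimensional $\Lc_p$-spaces form a single ultratype, so only the endpoints are at issue. In \cite{ACCGM}, Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez, and Moreno separate two ultratypes for $p=\infty$, those of $c_0$ and of the Gurarij space. This paper concerns the other endpoint, where to our knowledge the number of ultratypes has not been determined.

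Up to isomorphism, $\Lc_1$-spaces are known to be plentiful. In \cite{Lin64,Lin70}, Lindenstrauss obtains infinitely many by starting with $L_1$ and repeatedly taking the kernel of a quotient map from $\ell_1$. In \cite{JL}, Johnson and Lindenstrauss, building on \cite{MO}, obtain a continuum. They take $\ell_1$-sums of rescaled graphs of a quotient map $\ell_1\to L_1$, and then take kernels to get subspaces of $\ell_1$. These results do not by themselves say anything about ultratypes. Even the difference between $\ell_1$ and $L_1$, on which both constructions rest, disappears in a suitable ultrapower.

We will show that the quotient map retains what the two spaces lose. To each set $A\subseteq\omega$ containing $0$ we attach $\Lc_1$-spaces $X_A\subseteq L_1$ and $Y_A\subseteq\ell_1$. Apart from normalization and repetition of summands, these are the spaces of \cite{JL}. Our main result, Theorem~\ref{thm:main}, says that if $H$ is the Hausdorff distance between $A$ and $B$, then
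\[
\tfrac{1}{19}\,2^{H}\ \leq\ \inf_{\U,\V} d\bigl((X_A)_\U,(X_B)_\V\bigr)\ \leq\ d(X_A,X_B)\ \leq\ 2^{H},
\]
and that $Y_A$ and $Y_B$ have the same ultratype if and only if $H<\infty$. It follows that there are exactly $2^{\aleph_0}$ ultratypes of $\Lc_1$-spaces.

Section~\ref{sec:split} collects standard material on locally split operators, keeping track of constants. Section~\ref{sec:lift} contains the two facts about ultrapowers that drive the proof. First, an operator on an $L_1$-space that lifts through the ultrapower of $\ell_1\to L_1$ at all does so with no increase in norm. Second, the identity of the ultrapower of $L_1$ is at distance at least $1$ from the operators that lift. In Section~\ref{sec:JL} we use these to recover $A$ from any ultrapower of $X_A$. In Section~\ref{sec:complexity} we find the exact Borel complexity of the classification. The upper bound there comes from the lower semi-continuous distance that the Banach-Mazur distance induces on complete theories, as in \cite{BY} and \cite{Hanson}.

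For ultrapowers of Banach spaces, see \cite{Heinrich}, and for continuous logic, see \cite{BBHU}.

\begin{nota}
\hfill
\begin{itemize}
\item Scalars are real and operators are bounded and linear. All direct sums are $\ell_1$-sums. We write $d$ for the multiplicative Banach-Mazur distance.
\item An \emph{$L_1$-space} is a Banach lattice $L_1(\mu)$, with $\mu$ an arbitrary measure. We write $L$ for $L_1[0,1]$. An \emph{$\Lc_1$-space} is a Banach space in which, for some fixed $\lambda$, every finite-dimensional subspace is contained in a finite-dimensional subspace $G$ with $d(G,\ell_1^{\dim G})\leq\lambda$.
\item $X_\U$ and $S_\U$ are the ultrapowers of a space $X$ and an operator $S$. Recall that an ultrapower of an ultrapower is an ultrapower, by the product ultrafilter.
\item We say that $X$ \emph{factors through $X'$ with constant $C\geq1$} if there are operators $a:X\to X'$ and $b:X'\to X$ with $ba=\id_X$, $\nm{a}\leq1$, and $\nm{b}\leq C$.
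\item We write $X\preccurlyeq X'$ if $X_\U$ factors through $X'_\V\oplus Z$ for some ultrafilters $\U,\V$ and some $L_1$-space $Z$. This holds in particular when $X$ and $X'$ have the same ultratype.
\end{itemize}
\end{nota}

\section{Locally Split Operators}\label{sec:split}

We will use the following classical properties of $L_1$-spaces. See \cite{Heinrich} for the first and \cite[Sections II.8 and IV.1]{Schaefer} for the others. Given $z\geq0$ in an $L_1$-space $Z$, let $Z_z$ be the closed linear span of the order interval $[-z,z]$.

\begin{fact}\label{fact:L1}
Let $Z$ be an $L_1$-space.
\begin{itemize}
\item[(i)] Every ultrapower of $Z$ is an $L_1$-space, with lattice operations computed on representatives.
\item[(ii)] There is a contractive projection of $Z^{**}$ onto $Z$.
\item[(iii)] $Z$ is the $\ell_1$-sum of the spaces $Z_z$, as $z$ ranges over any maximal disjoint family of non-zero positive elements.
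\item[(iv)] Every operator from $Z$ to an $L_1$-space maps order intervals into order intervals.
\end{itemize}
\end{fact}

Suppose that $X_\U$ factors through $X'_\V\oplus Z$ with constant $C$. By taking a further ultrapower over a non-principal ultrafilter on $\omega$, we can make $\U$ and $\V$ countably incomplete without changing $C$. We will always assume that this has been done.

\begin{defn}
Let $S:M\to N$ be an operator with $\nm{S}\leq1$. A \emph{section} of $S$ over a subspace $F\subseteq N$ is an operator $s:F\to M$ with $Ss=\id_F$. We say that $S$ is \emph{$\lambda$-locally split} if for every finite-dimensional $F\subseteq N$ and every $\delta>0$ it has a section over $F$ of norm at most $\lambda+\delta$.
\end{defn}

The next lemma is standard (compare \cite{Kalton}).

\begin{lem}\label{lem:split}
Let $S:M\to N$ be an operator with $\nm{S}\leq 1$.
\begin{itemize}
\item[(i)] Suppose that $F_0\subseteq F_1\subseteq\cdots$ have dense union in $N$ and that $S$ has a section $s_k$ of norm at most $\lambda$ over each $F_k$. Then $S$ is $\lambda$-locally split.
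\end{itemize}
Now assume that $S$ is $\lambda$-locally split.
\begin{itemize}
\item[(ii)] $S_\U$ is $\lambda$-locally split, and $\ker S_\U=(\ker S)_\U$.
\item[(iii)] Every operator $g$ on $M$ that vanishes on $\ker S$ is of the form $\bar gS$, with $\nm{\bar g}\leq\lambda\nm{g}$.
\item[(iv)] Every operator $a$ from $\ker S$ to an $L_1$-space $Z$ extends to an operator $M\to Z$ of norm at most $(1+\lambda)\nm{a}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{(i):} Each $y\in N$ is the sum of a series from $\bigcup_kF_k$ whose norms add up to at most $2\nm{y}$. So $y$ has a preimage of norm at most $2\lambda\nm{y}$. Let $F$ be finite-dimensional, and fix a basis of $F$. By perturbing this basis we can find $k$ and an operator $t:F\to F_k$ as close as we like to the inclusion $\iota:F\to N$. Lifting $\iota-t$ one basis vector at a time gives $r:F\to M$, as small as we like, with $Sr=\iota-t$. Then $s_kt+r$ is the required section.

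\emph{(ii):} Let $F\subseteq N_\U$ be finite-dimensional. Choosing representatives for a basis gives operators $t_i:F\to N$ with $(t_if)_\U=f$ for all $f\in F$. Since the unit ball of $F$ is compact, $\lim_\U\nm{t_i}\leq1$. If $s_i$ is a section over $t_iF$ of norm at most $\lambda+\delta$, then $f\mapsto(s_it_if)_\U$ is a section over $F$ with the same bound. For the second statement, suppose that $\lim_\U\nm{Sx_i}=0$. Subtracting from $x_i$ a preimage of $Sx_i$ of norm at most $(\lambda+1)\nm{Sx_i}$ gives a representative of $(x_i)_\U$ in $\ker S$. The other inclusion is clear.

\emph{(iii):} For each $\delta>0$, every $y\in N$ has a preimage of norm at most $(\lambda+\delta)\nm{y}$.

\emph{(iv):} For each finite-dimensional $E\subseteq M$ and $0<\delta<1$, choose a section $s$ over $SE$ of norm at most $\lambda+\delta$, and let $r_{E,\delta}x=x-sSx$ for $x\in E$. This operator takes values in $\ker S$, fixes $E\cap\ker S$, and has norm at most $1+\lambda+\delta$. Take the weak$^*$ limit of $ar_{E,\delta}x$ in $Z^{**}$ along an ultrafilter for which $E$ exhausts $M$ and $\delta\to0$. Then apply the projection of Fact~\ref{fact:L1}(ii).
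\end{proof}

Part (iv) lets us pass from kernels to quotients. This is a form of Schanuel's lemma, and it is the device used in \cite{Lin70}.

\begin{prop}\label{prop:schanuel}
Let $S:M\to N$ and $S':M'\to N'$ be $\lambda$-locally split, where $M$ and $M'$ are $L_1$-spaces. Suppose that $\ker S$ factors through $\ker S'$ with constant $C$. Then there are operators $\alpha:M\to M'$, $\beta:M'\to M$, $\bar\alpha:N\to N'$, $\bar\beta:N'\to N$, and $h:N\to M$ such that
\[
\bar\alpha S=S'\alpha,\qquad \bar\beta S'=S\beta,\qquad \id_N=\bar\beta\bar\alpha+Sh.
\]
If $\lambda=1$, we can take $\nm{\alpha},\nm{\bar\alpha}\leq2$, $\nm{\beta},\nm{\bar\beta}\leq2C$, and $\nm{h}\leq5C$.
\end{prop}

\begin{proof}
Let $a$ and $b$ witness the factorization. Extend them to $\alpha$ and $\beta$ by Lemma~\ref{lem:split}(iv). The operators $S'\alpha$ and $\id_M-\beta\alpha$ vanish on $\ker S$, and $S\beta$ vanishes on $\ker S'$. By Lemma~\ref{lem:split}(iii), we can write these as $\bar\alpha S$, $hS$, and $\bar\beta S'$, respectively. Now
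\[
(\bar\beta\bar\alpha+Sh)S=S\beta\alpha+S(\id_M-\beta\alpha)=S,
\]
and $S$ is onto, which gives the third identity. The bounds are those supplied by the lemma, since $1+4C\leq5C$.
\end{proof}

\begin{cor}\label{cor:descent}
Let $S:M\to N$ and $S':M'\to N'$ be locally split, where $M$ and $M'$ are $L_1$-spaces. If $\ker S\preccurlyeq\ker S'$, then $N\preccurlyeq N'$.
\end{cor}

\begin{proof}
Suppose that $(\ker S)_\U$ factors through $(\ker S')_\V\oplus Z$. By Lemma~\ref{lem:split}(ii), we can apply Proposition~\ref{prop:schanuel} to $S_\U$ and the operator $(x,z)\mapsto S'_\V x$ on $M'_\V\oplus Z$. The third identity shows that $N_\U$ factors through $N'_\V\oplus M_\U$.
\end{proof}

All of our locally split operators will come from one construction.

\begin{defn}\label{defn:tower}
A \emph{$\lambda$-tower} in an infinite-dimensional Banach space $X$ is an increasing sequence of finite-dimensional subspaces $G_k$ with dense union, together with isomorphisms $J_k:\ell_1^{d_k}\to G_k$ satisfying $\nm{J_k}\leq1$ and $\nm{J_k^{-1}}\leq\lambda$. The associated \emph{cover} is the operator
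\[
Q:\ell_1=\bigoplus_{k<\omega}\ell_1^{d_k}\to X,\qquad Q(x_k)_{k<\omega}=\sum_kJ_kx_k.
\]
We write $E_k$ for the sum of the blocks with index at most $k$, and $s_k:G_k\to\ell_1$ for $J_k^{-1}$ followed by the inclusion of the $k$th block.
\end{defn}

By a routine perturbation, any space with a tower is an $\Lc_1$-space. A countable sum of spaces with $\lambda$-towers again has a $\lambda$-tower.

\begin{lem}\label{lem:cover}
The cover $Q$ associated to a $\lambda$-tower is $\lambda$-locally split, as is any countable direct sum of such covers. The space $\ker Q$ has a $(1+\lambda)$-tower.
\end{lem}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:split}(i) to the sections $s_k$, or to finite direct sums of them.

For the second, the map $x\mapsto x-s_kQx$ is a bijection from $E_{k-1}$ to $E_k\cap\ker Q$. Its two terms have disjoint supports, so
\[
\nm{x}\leq\nm{x-s_kQx}\leq(1+\lambda)\nm{x}.
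\]
It remains to check density. If $x\in\ker Q$ and $x^k$ is its truncation to $E_{k-1}$, then $Qx^k\to0$, and hence $x^k-s_kQx^k\to x$.
\end{proof}

\section{Lifting Through an Ultrapower of $\ell_1$}\label{sec:lift}

Let $F_k\subseteq L$ consist of the functions that are constant on each dyadic interval of length $2^{-k}$. With normalized indicator functions as bases, these spaces form a $1$-tower. For the rest of the paper, $q:\ell_1\to L$ is the associated cover.

In this section $\U$ is countably incomplete, so we can fix numbers $0<\delta_i\leq1$ with $\lim_\U\delta_i=0$. We emphasize that the operators $u$ below are arbitrary. They need not be ultraproducts of operators.

\begin{lem}\label{lem:thin}
Let $Z$ be an $L_1$-space, let $u:Z\to(\ell_1)_\U$ be an operator, and let $z\in Z$ be positive. There are finite sets of coordinates $\Gamma_i$ such that $u$ maps $Z_z$ into the ultraproduct $(\ell_1(\Gamma_i))_\U$.
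\end{lem}

\begin{proof}
By Fact~\ref{fact:L1}, there is a $g\geq0$ in $(\ell_1)_\U$ with $u[-z,z]\subseteq[-g,g]$. Write $g=(g_i)_\U$ with $g_i\geq0$. After changing $g_i$ by at most $\delta_i$, we may assume that its support $\Gamma_i$ is finite. If $|(x_i)_\U|\leq g$, then truncating $x_i$ to lie between $-g_i$ and $g_i$ does not change $(x_i)_\U$. So $[-g,g]$ is contained in $(\ell_1(\Gamma_i))_\U$, which is a closed subspace.
\end{proof}

\begin{prop}\label{prop:lift}
\hfill
\begin{itemize}
\item[(i)] Let $Q:\ell_1\to N$ be $1$-locally split and let $Z$ be an $L_1$-space. For every operator $u:Z\to(\ell_1)_\U$ there is an operator $w:Z\to(\ell_1)_\U$ with $Q_\U w=Q_\U u$ and $\nm{w}\leq\nm{Q_\U u}$.
\item[(ii)] For every operator $u:L_\U\to(\ell_1)_\U$, we have $\nm{\id_{L_\U}-q_\U u}\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{(i):} The norm of an operator on an $\ell_1$-sum is the supremum of its norms on the summands. So by Fact~\ref{fact:L1}(iii) it is enough to define $w$ on a single $Z_z$. Take $\Gamma_i$ as in Lemma~\ref{lem:thin}. Let $\sigma_i$ be a section of $Q$ of norm at most $1+\delta_i$ over the finite-dimensional space $N_i=Q\ell_1(\Gamma_i)$. Then $\sigma=(\sigma_i)_\U$ is a contractive section of $Q_\U$ over $(N_i)_\U$, and this space contains $Q_\U uZ_z$. Let $w=\sigma Q_\U u$ on $Z_z$.

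\emph{(ii):} Apply Lemma~\ref{lem:thin} with $z$ the constant function $1$. Choose $k_i$ with $q\ell_1(\Gamma_i)\subseteq F_{k_i}$. Let $r_i$ be a $\{\pm1\}$-valued function with mean zero on each dyadic interval of length $2^{-k_i}$, and let $r=(r_i)_\U$. Since $|r|=z$, we have $\nm{r}=1$ and $q_\U ur\in(F_{k_i})_\U$. The functional
\[
(f_i)_\U\mapsto\lim_\U\int_0^1f_ir_i
\]
has norm $1$, vanishes on $(F_{k_i})_\U$, and takes the value $1$ at $r$. Therefore $\nm{r-q_\U ur}\geq1$.
\end{proof}

\section{The Spaces of Johnson and Lindenstrauss}\label{sec:JL}

From now on $A$ and $B$ are subsets of $\omega$ that contain $0$, and $H(A,B)\in\omega\cup\{\infty\}$ is their Hausdorff distance.

\begin{defn}
For $n<\omega$, let $X_n$ be $\ell_1$ with the equivalent norm
\[
\nm{x}_n=\nm{x}+2^n\nm{qx}.
\]
\end{defn}

\begin{lem}\label{lem:Xn}
Each $X_n$ has a $2$-tower.
\end{lem}

\begin{proof}
Let $E_k$ and $s_k$ be as in Definition~\ref{defn:tower}, for the cover $q$. The map
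\[
E_{k-1}\oplus F_k\to E_k,\qquad (x,y)\mapsto x+s_k(2^{-n}y-qx)
\]
is a bijection, and its domain is isometric to a finite-dimensional $\ell_1$. The image of $(x,y)$ has $X_n$-norm $\nm{x}+\nm{2^{-n}y-qx}+\nm{y}$, which lies between $\nm{x}+\nm{y}$ and $2(\nm{x}+\nm{y})$. The spaces $E_k$ have dense union in $X_n$.
\end{proof}

\begin{defn}
Let $Y_n\subseteq\ell_1$ be the kernel of the cover associated to this tower. Let
\[
X_A=\bigoplus_{(n,i)\in A\times\omega}X_n\qquad\text{and}\qquad Y_A=\bigoplus_{(n,i)\in A\times\omega}Y_n.
\]
\end{defn}

By Lemmas~\ref{lem:cover} and~\ref{lem:Xn}, $X_A$ has a $2$-tower and $Y_A$ has a $3$-tower, so both are separable $\Lc_1$-spaces. Moreover, $Y_A$ is the kernel of a $2$-locally split operator $Q_A:\ell_1\to X_A$.

\begin{prop}\label{prop:upper}
If $H=H(A,B)$ is finite, then $d(X_A,X_B)\leq2^H$ and $Y_A$ is isomorphic to $Y_B$.
\end{prop}

\begin{proof}
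There are injections in both directions between $A\times\omega$ and $B\times\omega$ that move the first coordinate by at most $H$. The Cantor-Bernstein construction gives a bijection with the same property. For $n\leq n'$ we have $\nm{x}_n\leq\nm{x}_{n'}\leq2^{n'-n}\nm{x}_n$. So between any two matched summands there is a multiple of the identity that has norm at most $1$ and an inverse of norm at most $2^H$. The direct sum $\theta:X_A\to X_B$ of these maps witnesses that $d(X_A,X_B)\leq2^H$.

Let $W=\{(x,y)\in\ell_1\oplus\ell_1:\theta Q_Ax=Q_By\}$. The two coordinate projections map $W$ onto $\ell_1$, with kernels isometric to $Y_B$ and $Y_A$. Surjections onto $\ell_1$ split, so $Y_A\oplus\ell_1\cong W\cong Y_B\oplus\ell_1$. Finally, every infinite-dimensional closed subspace $Y$ of $\ell_1$ contains a complemented copy of $\ell_1$ \cite{Pel}, and hence satisfies $Y\cong Y\oplus\ell_1$.
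\end{proof}

For the converse we need to present $X_A$ as a kernel as well. Let
\[
P_A=\bigoplus_{A\times\omega}\ell_1\qquad\text{and}\qquad L_A=\bigoplus_{A\times\omega}L.
\]
Let $q_A:P_A\to L_A$ apply $q$ in each coordinate, and let $T_A:L_A\to L_A$ multiply the coordinate $(n,i)$ by $2^{-n}$. Define
\[
S_A:P_A\oplus L_A\to L_A,\qquad S_A(x,y)=q_Ax-T_Ay.
\]
The space $P_A$ is a copy of $\ell_1$, and $q_A$ is $1$-locally split by Lemma~\ref{lem:cover}. Since $\nm{S_A}\leq1$, the operator $S_A$ is $1$-locally split too. Applying $x\mapsto(x,2^nqx)$ in each coordinate identifies $X_A$ isometrically with $\ker S_A$.

The idea of the next proof is that the inclusion of the summand $(n,0)$ into $(L_A)_\U$ lifts through $(S_A)_\U$ with norm $2^n$, but does not even approximately lift with a much smaller norm. If $B$ has a large gap around $n$, then $S_B$ cannot reproduce this behavior.

\begin{prop}\label{prop:lower}
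Suppose that $(X_A)_\U$ factors through $(X_B)_\V\oplus Z$ with constant $C$, where $Z$ is an $L_1$-space. Then $2^{\operatorname{dist}(n,B)}\leq19C$ for every $n\in A$.
\end{prop}

\begin{proof}
As usual, $\U$ and $\V$ are countably incomplete. Write $S=(S_A)_\U$, $q'=(q_B)_\V$, and $T'=(T_B)_\V$, and define
\[
S':(P_B)_\V\oplus(L_B)_\V\oplus Z\to(L_B)_\V,\qquad S'(x,y,z)=q'x-T'y.
\]
The operators $S$ and $S'$ are $1$-locally split and their domains are $L_1$-spaces. Their kernels are $(X_A)_\U$ and $(X_B)_\V\oplus Z$. Let $\alpha$, $\beta$, $\bar\alpha$, $\bar\beta$, and $h$ be given by Proposition~\ref{prop:schanuel}.

Fix $n\in A$ and let $m=\operatorname{dist}(n,B)$. We may assume that $m\geq1$. Since $0\in B$, we also have $m\leq n$. Let $j:L_\U\to(L_A)_\U$ be the ultrapower of the inclusion of the summand $(n,0)$, and let $R=\bar\alpha j$. Note that $\nm{R}\leq2$.

\smallskip
\emph{Claim:} There are operators $e$ and $\rho$ on $L_\U$ such that
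\[
R+e=S'\rho,\qquad\nm{e}\leq2^{1-m},\qquad\nm{\rho}\leq5\cdot2^{n-m}.
\]

\emph{Proof of claim:} On both $(P_B)_\V$ and $(L_B)_\V$, let $p$ be the ultrapower of the projection onto the coordinates $(n',i)$ with $n'\geq n+m$. Then $p$ commutes with $q'$ and $T'$, and $\nm{T'p}\leq2^{-n-m}$. All of the other coordinates have $n'\leq n-m$. Inverting $T_B$ on those coordinates and passing to the ultrapower gives an operator $D$ on $(L_B)_\V$ with
\[
T'D=\id-p\qquad\text{and}\qquad\nm{D}\leq2^{n-m}.
\]

For $f\in L_\U$ we have $S(0,-jf)=2^{-n}jf$. Let $uf$ and $vf$ be the first two components of $\alpha(0,-jf)$. Then $\nm{v}\leq2$, and the identity $\bar\alpha S=S'\alpha$ gives
\[
2^{-n}R=q'u-T'v.
\]
Let $e=2^nT'pv$, so that $\nm{e}\leq2^{1-m}\leq1$. Applying $2^np$ to the last equation, we get
\[
pR+e=q'(2^npu).
\]
The left-hand side has norm at most $3$. By Proposition~\ref{prop:lift}(i), applied to $q_B$ and $\V$, it is therefore equal to $q'w$ for some $w$ with $\nm{w}\leq3$. Now
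\[
R+e=q'w+(\id-p)R=q'w+T'DR.
\]
So we can take $\rho=(w,-DR,0)$, which has norm at most $3+2\cdot2^{n-m}\leq5\cdot2^{n-m}$. \hfill$\square_{\text{claim}}$

\smallskip
The other two identities of Proposition~\ref{prop:schanuel} now give
\[
j=\bar\beta R+Shj=S(\beta\rho+hj)-\bar\beta e.
\]
Write $\beta\rho+hj=(u',v')$, where $u'$ maps into $(P_A)_\U$ and $v'$ maps into $(L_A)_\U$. Then
\[
\nm{v'}\leq10C\cdot2^{n-m}+5C\leq15C\cdot2^{n-m}.
\]
On both of these spaces, let $\pi$ be the ultrapower of evaluation at the coordinate $(n,0)$. Applying $\pi$ to the expression for $j$ yields
\[
\id_{L_\U}=q_\U\pi u'-2^{-n}\pi v'-\pi\bar\beta e.
\]
By Proposition~\ref{prop:lift}(ii), we conclude that
\[
1\leq2^{-n}\nm{v'}+\nm{\bar\beta}\nm{e}\leq15C\cdot2^{-m}+4C\cdot2^{-m}=19C\cdot 2^{-m}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ and $B$ be subsets of $\omega$ containing $0$, and let $H=H(A,B)$.
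\begin{itemize}
\item[(i)] We have $d(X_A,X_B)\leq2^H$, and $d((X_A)_\U,(X_B)_\V)\geq\frac{1}{19}2^H$ for all ultrafilters $\U$ and $\V$.
\item[(ii)] If $H<\infty$, then $Y_A$ and $Y_B$ are isomorphic. If $H=\infty$, then no ultrapower of $Y_A$ is isomorphic to an ultrapower of $Y_B$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{(i):} The first inequality is in Proposition~\ref{prop:upper}. An isomorphism $a$ with $\nm{a}\nm{a^{-1}}\leq C$ gives factorizations with constant $C$ in both directions, so the second follows from Proposition~\ref{prop:lower} with $Z=0$.

\emph{(ii):} The first statement is in Proposition~\ref{prop:upper}. Suppose that $Y_A$ and $Y_B$ have isomorphic ultrapowers. Then $Y_A\preccurlyeq Y_B$, so Corollary~\ref{cor:descent}, applied to $Q_A$ and $Q_B$, gives $X_A\preccurlyeq X_B$. By Proposition~\ref{prop:lower}, $\sup_{n\in A}\operatorname{dist}(n,B)$ is finite. By symmetry, $H<\infty$.
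\end{proof}

Part (ii) also holds for the complexifications, which are complex $\Lc_1$-subspaces of complex $\ell_1$. Indeed, as a real space the complexification of $Y_A$ is isomorphic to $Y_A\oplus Y_A$, and hence to $Y_A$.

\section{The Complexity of the Classification}\label{sec:complexity}

Regard the unit ball of a Banach space $X$ as a metric structure in the usual countable language, and write $\Th(X)$ for its complete theory. These theories form a compact metrizable space $\mathcal T$. We will need the Keisler-Shelah theorem for Banach spaces \cite{Henson,Stern} (see also \cite[Section~5]{BBHU}).

\begin{fact}\label{fact:KS}
$\Th(X)=\Th(Y)$ if and only if $X_\U$ and $Y_\U$ are linearly isometric for some ultrafilter $\U$.
\end{fact}

Let $K=\prod_{k\geq1}\{0,\dots,k-1\}$. For $x\in K$, let
\[
A(x)=\{0\}\cup\{4^k+x_k:k\geq1\}.
\]
The point of $A(y)$ closest to $4^k+x_k$ is $4^k+y_k$, so $H(A(x),A(y))=\sup_k|x_k-y_k|$. By Theorem~\ref{thm:main},
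\begin{equation}\label{eq:code}
Y_{A(x)}\text{ and }Y_{A(y)}\text{ have the same ultratype}\iff\sup_k|x_k-y_k|<\infty.
\end{equation}

\begin{thm}\label{thm:count}
There are exactly $2^{\aleph_0}$ ultratypes of $\Lc_1$-spaces, and $2^{\aleph_0}$ of them are realized by $\Lc_1$-subspaces of $\ell_1$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:KS}, there are at most $|\mathcal T|\leq2^{\aleph_0}$ ultratypes of Banach spaces. For the lower bound, apply \eqref{eq:code} to the sequences $(\lfloor tk\rfloor)_{k\geq1}$ for $0\leq t<1$.
\end{proof}

To say more, we code separable Banach spaces as closed subspaces of $C[0,1]$ with the Effros Borel structure, and we fix an isometric copy of $\ell_1$ in $C[0,1]$. Let $E_{K_\sigma}$ be the equivalence relation on $K$ given by the right-hand side of \eqref{eq:code}. The following is due to Rosendal \cite{Rosendal}.

\begin{fact}\label{fact:Ros}
Every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to $E_{K_\sigma}$.
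\end{fact}

\begin{thm}\label{thm:complexity}
On separable Banach spaces, the relation of having the same ultratype is Borel reducible to $E_{K_\sigma}$. Conversely, $E_{K_\sigma}$ is Borel reducible to this relation by a map whose values are $\Lc_1$-subspaces of $\ell_1$.
\end{thm}

\begin{proof}
For each integer $\lambda\geq1$, let $R_\lambda\subseteq\mathcal T^2$ consist of the pairs $(\Th(X'),\Th(Y'))$ for which there is an isomorphism $a:X'\to Y'$ with $\nm{a}\leq1$ and $\nm{a^{-1}}\leq\lambda$. An ultraproduct of such isomorphisms is another one, so $R_\lambda$ is closed by \L o\'s's theorem. (This is the lower semi-continuity of the induced distance on types in \cite{BY} and \cite[Section~1.1]{Hanson}, in the case of the Banach-Mazur distance and no free variables.)

If $X$ and $Y$ have the same ultratype, then clearly $(\Th(X),\Th(Y))$ lies in some $R_\lambda$. Conversely, suppose that it does, as witnessed by $X'$ and $Y'$. By Fact~\ref{fact:KS}, we can choose $\U$ so that $X_\U$ is isometric to $X'_\U$, and then $\V$ so that $(Y_\U)_\V$ is isometric to $(Y'_\U)_\V$. Then $(X_\U)_\V$ and $(Y_\U)_\V$ are isomorphic. Fact~\ref{fact:KS} also shows that having the same ultratype is transitive, since any two ultrapowers of one space have isometric ultrapowers.

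So $\bigcup_\lambda R_\lambda$ is a $K_\sigma$ equivalence relation on $\mathcal T$, and $X\mapsto\Th(X)$ is a reduction to it. This map is Borel, because quantifiers can be evaluated on a dense sequence in the unit ball chosen in a Borel way. Fact~\ref{fact:Ros} now gives the first statement.

For the second, regard each $Y_A$ as a subspace of $Y_\omega\subseteq\ell_1$. It meets a given open set if and only if $Y_{A_0}$ does for some finite $A_0\subseteq A$ containing $0$. Hence $x\mapsto Y_{A(x)}$ is Borel, and it is a reduction by \eqref{eq:code}.
\end{proof}

\begin{cor}
\hfill
\begin{itemize}
\item[(i)] There is a Borel map $\Phi$ from separable Banach spaces to $\Lc_1$-subspaces of $\ell_1$ such that $X$ and $Y$ have the same ultratype if and only if $\Phi(X)$ and $\Phi(Y)$ do.
\item[(ii)] On the $\Lc_1$-subspaces of $\ell_1$, having the same ultratype is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, it does not admit classification by countable structures.
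\end{itemize}
\end{cor}

\begin{proof}
\emph{(i):} Compose the two reductions of Theorem~\ref{thm:complexity}.

\emph{(ii):} The relation $E_1$ of eventual equality on $(2^\omega)^\omega$ is $K_\sigma$, so it is Borel reducible to $E_{K_\sigma}$. By a theorem of Kechris and Louveau \cite{KL}, $E_1$ is not Borel reducible to any such orbit equivalence relation.
\end{proof}

For the spaces $Y_A$, having the same ultratype turned out to be no weaker than being isomorphic. We do not know how far this rigidity extends, even for the simplest ultratype.

\begin{quest}
If a closed subspace of $\ell_1$ has the same ultratype as $\ell_1$, must it be isomorphic to $\ell_1$?
\end{quest}

\end{document}
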